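\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\one{\mathbf 1}

\title{Consistency of Fractional Graph-Laplacian Learning\\ down to the Percolation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional Laplacian learning extends finitely many labels to a random geometric graph by minimizing the quadratic form of the $s$-th power of the graph Laplacian. Weihs and Thorpe proved that the minimizers converge uniformly when $s$ is large and the graph is far above its connectivity threshold. We give a necessary and sufficient condition for uniform convergence on the largest component, valid for every $s>0$ and throughout the supercritical phase, including graphs of bounded mean degree. For $n$ points in dimension $d\ge2$ and length-scale $\eps_n$, the upper bound is $n\eps_n^{2s}\to0$. The lower bound is not connectivity. It depends on the order $\beta$ at which the kernel vanishes at the edge of its support. If $\beta<2/d$, every supercritical mean degree suffices. If $\beta=2/d$, the mean degree must diverge. If $\beta>2/d$ and the data are uniform, it must exceed the fraction $1-2/(d\beta)$ of the degree needed for connectivity, with an explicit $\log\log n$ correction.
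\end{abstract}

\section{Introduction}

A graph-based learning method is asymptotically consistent if its output approaches the solution of a continuum problem as the amount of unlabelled data grows. We study this property for the method of Zhou and Belkin \cite{ZB}. Feature vectors $x_1,\dots,x_n$ are sampled from a density $\rho$ on the $d$-dimensional torus and joined by edges of weight proportional to $\eta(|x_i-x_j|/\eps_n)$. With $\Delta_n$ the graph Laplacian, one minimizes
\begin{equation}\label{eq:problem}
\langle u,\Delta_n^su\rangle\qquad\text{subject to }u(x_i)=\ell_i\text{ for }i\le N,
\end{equation}
where the number $N$ of labels is fixed.

Weihs and Thorpe \cite{WT} showed that the minimizers converge uniformly to a continuum interpolant if $\rho$ is smooth and
\begin{equation}\label{eq:WT}
s>\tfrac{5d}2+4,\qquad n\eps_n^{d+4}\gg\log n,\qquad \sup_n n\eps_n^{(s-1)/2}<\infty .
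\end{equation}
The last two conditions also force $s>2d+9$. They showed that the labels are lost if $n\eps_n^{2s}\to\infty$, and conjectured that $s>d/2$, connectivity of the graph and $\eps_n\ll n^{-1/(2s)}$ are enough for consistency.

Connectivity requires a mean degree of order $\log n$. A giant component, however, is present as soon as the mean degree exceeds a constant, and sparser graphs are cheaper to work with. We therefore ask for the exact set of length-scales, above the percolation threshold, for which \eqref{eq:problem} is consistent on the giant component.

Theorem~\ref{thm:main} gives the answer. Suppose that $\eta(r)\asymp(1-r)^\beta$ on its support $[0,1)$. Then the minimizers converge uniformly if and only if
\[
n\eps_n^{2s}\to0\qquad\text{and}\qquad
\Theta_n:=n^2\eps_n^d\,(n\eps_n^{d+2})^{1/\beta}\int e^{-\omega_dn\eps_n^d\rho(x)}\,dx\to0 .
\]
Here $\omega_d$ is the volume of the unit ball, and $\Theta_n:=0$ if $\beta=0$. The number $\Theta_n$ counts \emph{traps}: vertices attached to the giant component so weakly that the random walk generated by $-\Delta_n$ needs a time of order one to leave them. When $n\eps_n^d\gg\log n$ there are no traps, and we obtain the conjecture of \cite{WT}. Our main contribution concerns sparser graphs. For the indicator kernel and uniform data, for instance, the method is consistent for every $s>d/2$ at every supercritical mean degree. For the tent kernel $(1-r)_+$ it is inconsistent at every bounded supercritical mean degree.

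The proof works with Green's functions instead of eigenvectors. The minimizer is, up to a constant, a combination of the functions $\Delta_n^{-s}\delta_{x_i}$. Homogenization identifies their limits. The difficulty is to control them at every vertex, although near the threshold $\Theta_n\asymp1$ the traps rule out any uniform Sobolev inequality on the giant component. We bound the first-order Green's function in a way that is insensitive to traps. We then iterate this bound, using that the traps within distance $r$ of a labelled point hold the walk for a time of at most about $r^2$.

Section~\ref{sec:back} collects background material and discusses related works. Section~\ref{sec:main} contains the setting, the assumptions and the results, and Section~\ref{sec:proofs} the proofs.

\section{Background}\label{sec:back}

\subsection{Continuum Percolation}

Let $\cP_\tau$ be a Poisson process of intensity $\tau$ on $\R^d$, $d\ge2$, with an edge between points at distance less than $1$. Let $p_\infty(\tau)$ be the probability that a point added at the origin belongs to an unbounded component. The critical intensity $\tau_c=\inf\{\tau:p_\infty(\tau)>0\}$ is positive and finite.

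\begin{theorem}\label{thm:PP}
Local uniqueness \cite{PP}, \cite[Chapter 10]{Pbook}. Let $\tau>\tau_c$ and $0<\delta<1$. With probability tending to one as $L\to\infty$, the graph induced on $\cP_\tau\cap[0,L]^d$ has exactly one component of $\ell^\infty$-diameter at least $\delta L$.
\end{theorem}

Call two sites of $\Z^d$ adjacent if their $\ell^\infty$-distance is $1$. The \emph{filling} $\hat Z$ of a finite connected set $Z$ is the complement of the infinite component of $\Z^d\setminus Z$. The next statement is \cite[Lemma 2]{Timar} for this graph, whose cycle space is generated by triangles.

\begin{lemma}\label{lem:timar}
Connected boundaries. The sites outside $\hat Z$ that are adjacent to $Z$ form a connected set.
\end{lemma}

\subsection{Elliptic Operators with Measurable Coefficients}\label{sec:elliptic}

Let $a,m$ be measurable functions on the torus $\Omega$, bounded between positive constants. The operator $\cL=-m^{-1}\operatorname{div}(a\nabla\,\cdot\,)$ is self-adjoint on $L^2(m\,dx)$, with eigenvalues $0=\lambda_1<\lambda_2\le\cdots$ and orthonormal eigenfunctions $\psi_j$. Its heat kernel $p_t(x,y)$ is continuous and satisfies two-sided Gaussian bounds for $t\le1$ \cite{Aronson,SC}. We use the following consequences.

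The resolvent $\cR_\alpha=(\alpha+\cL)^{-1}$ maps $L^\infty$ into $C(\Omega)$. The $\psi_j$ span a dense subspace of $C(\Omega)$. The operator $\cL^{-s}$, taken to vanish on constants, has the kernel
\[
G^{(s)}(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Big(p_t(x,y)-\frac1{\int m}\Big)dt ,
\]
which is continuous on $\Omega^2$ if $s>d/2$. Finally, $G^{(1)}$ is continuous off the diagonal and tends to $+\infty$ as $|x-y|\to0$.

\subsection{Related Works}

For $p$-Laplacian regularization, Slep\v cev and Thorpe \cite{ST} found that finitely many labels survive only under an upper bound on $\eps_n$. For \eqref{eq:problem}, Dunlop, Slep\v cev, Stuart and Thorpe \cite{DSST} proved $\Gamma$-convergence without constraints and identified an ill-posed regime. The closest result to ours is the theorem of Weihs and Thorpe \cite{WT} described above. Weihs, Bertozzi and Thorpe treat multiscale and truncated energies in \cite{WBT1,WBT2}, and Mercer and van Gennip study Sobolev inequalities on geometric graphs in \cite{MvG}.

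The consistency results just mentioned concern connected graphs. On supercritical clusters of stationary point processes, the Dirichlet energy has been homogenized by Faggionato \cite{Fag}, by Braides and Caroccia \cite{BC} in the plane, and by Armstrong and Venkatraman \cite{AV1}, who also obtain rates for eigenpairs \cite{AV2}. We need a version for non-uniform densities and varying degrees, and we include a proof. In the random conductance model, small conductances are known to obstruct local limit theorems and spectral homogenization \cite{BKM,Flegel,FHS}. The same mechanism lies behind $\Theta_n$.

Several of our tools are borrowed. Coarse-graining a cluster at the price of a H\"older inequality follows Armstrong and Dario \cite{AD}. Subadditive cell problems go back to Dal Maso and Modica \cite{DM}, and the selection of a scale at which a function is nearly affine to Dorronsoro \cite{Dor}. The level set iteration is Stampacchia's \cite{Stam}. The estimate for small components at high intensity adapts an argument of Penrose \cite{P91}.

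\section{Main Results}\label{sec:main}

\subsection{Notation and Setting}

\subsubsection{Graph Setting}

Let $\Omega_n=\{x_i\}_{i=1}^n$, $\mu_n=\frac1n\sum_i\delta_{x_i}$ and $k_n=n\eps_n^d$. The mean degree near $x$ is about $\omega_dk_n\rho(x)$. With $\sigma_\eta=\frac1d\int_{\R^d}\eta(|z|)|z|^2dz$, the graph Laplacian of \cite{WT} is
\[
\Delta_nv(y)=\sum_{z\in\Omega_n}c_{yz}\,(v(y)-v(z)),\qquad
c_{yz}=\frac{2}{\sigma_\eta k_n\eps_n^2}\,\eta\Big(\frac{|y-z|}{\eps_n}\Big)\one_{y\ne z}.
\]
Let $\cC_n$ be the component with the most vertices, and let $I_n=\{i\le N:x_i\in\cC_n\}$.

\subsubsection{Variational Problems}

Problem \eqref{eq:problem} decouples over the components of the graph. If $I_n\ne\emptyset$, all its minimizers have the same restriction $u_n$ to $\cC_n$. If $I_n=\emptyset$ we set $u_n=0$.

The continuum problem depends on $\kappa=\lim k_n$. For $\xi\in\R^d$ let
\begin{equation}\label{eq:cell}
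J_L(\tau,\xi)=\min_v\frac1{\sigma_\eta L^d}\sum_{y,z\in\cP_\tau\cap[0,L]^d}\eta(|y-z|)(v(y)-v(z))^2,
\end{equation}
where $v(y)=\xi\cdot y$ is imposed within distance $1$ of the boundary of the cube. By Lemma~\ref{lem:cell}, $J_L(\tau,\xi)\to\mathsf a(\tau)|\xi|^2$ for a deterministic $\mathsf a(\tau)$. We define $\cL=-m^{-1}\operatorname{div}(a\nabla\,\cdot\,)$ with
\[
(a,m)=\begin{cases}(\rho^2,\ \rho)&\text{if }\kappa=\infty,\\
\big(\kappa^{-2}\mathsf a(\kappa\rho),\ \rho\,p_\infty(\kappa\rho)\big)&\text{if }\kappa<\infty.\end{cases}
\]
These coefficients are bounded between positive constants by Corollary~\ref{cor:elliptic}.

For $s>d/2$, distinct points $x_i$ and $\emptyset\neq I\subset\{1,\dots,N\}$, let $u^I$ minimize $\langle u,\cL^su\rangle_{L^2(m)}$ subject to $u(x_i)=\ell_i$ for $i\in I$. Set $u^\emptyset=0$. By Lagrange multipliers,
\begin{equation}\label{eq:spline}
u^I=b_0+\sum_{i\in I}b_iG^{(s)}(x_i,\cdot),\qquad\sum_{i\in I}b_i=0,\qquad u^I(x_i)=\ell_i\quad(i\in I).
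\end{equation}
This linear system for $b$ is invertible. Indeed, a solution of the homogeneous system satisfies $\sum_{j\ge2}\lambda_j^{-s}(\sum_{i\in I}b_i\psi_j(x_i))^2=0$, and the $\psi_j$ span a dense subspace of $C(\Omega)$. Hence $b$ and $u^I\in C(\Omega)$ depend continuously on the points $x_i$.

If $\kappa=\infty$, then $\cL$ is the operator $\Delta_\rho$ of \cite{WT}. If $\rho\equiv1$, it is a constant multiple of $\Delta_\rho$. In both cases $u^{\{1,\dots,N\}}$ is the continuum minimizer of \cite{WT}.

\subsection{Assumptions}

\begin{itemize}
\item[\textbf{S.1}] $\Omega=\R^d/\Z^d$ with $d\ge2$, and $|x-y|$ denotes the distance on the torus.
\item[\textbf{M.1}] The probability measure $\mu$ has a strictly positive Lipschitz density $\rho$.
\item[\textbf{D.1}] The $x_i$ are independent with law $\mu$. The labels $\ell_1,\dots,\ell_N\in\R$ are fixed and not all equal. We number them so that $\ell_1\ne\ell_2$.
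\item[\textbf{W.1}] The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, and $\eta(r)>0$ if and only if $r<1$.
\item[\textbf{W.2}] There are $\beta\ge0$ and $c,C>0$ with $c(1-r)^\beta\le\eta(r)\le C(1-r)^\beta$ for $r<1$.
\item[\textbf{L.1}] $\eps_n\to0$ and $k_n\to\kappa\in(0,\infty]$, where $\kappa\min\rho>\tau_c$.
\end{itemize}

Assumption L.1 says that the graph is supercritical everywhere. Where $\kappa\rho<\tau_c$, the graph breaks into components of logarithmic size \cite[Chapter 10]{Pbook}, and labels cannot propagate.

\subsection{Main Results}

Recall that $\Theta_n=0$ if $\beta=0$, and that otherwise
\begin{equation}\label{eq:Theta}
\Theta_n=nk_n(k_n\eps_n^2)^{1/\beta}\int_\Omega e^{-\omega_dk_n\rho}
=n^{1-\frac2{d\beta}}\,k_n^{1+\frac{d+2}{d\beta}}\int_\Omega e^{-\omega_dk_n\rho}.
\end{equation}

\begin{theorem}\label{thm:main}
Characterization of consistency. Assume S.1, M.1, D.1, W.1, W.2 and L.1, and let $s>0$. The following are equivalent.
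\begin{enumerate}
\item[(i)] $n\eps_n^{2s}\to0$ and $\Theta_n\to0$.
\item[(ii)] $s>d/2$ and $\max_{y\in\cC_n}|u_n(y)-u^{I_n}(y)|\to0$ in probability.
\item[(iii)] The minimizers are asymptotically equicontinuous: for every $\delta>0$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\P\Big(\max_{y,z\in\cC_n,\ |y-z|\le r}|u_n(y)-u_n(z)|>\delta\Big)=0 .
\]
\end{enumerate}
If $k_n/\log n\to\infty$, then W.2 and the condition on $\Theta_n$ can be omitted, almost surely $\cC_n=\Omega_n$ for large $n$, and the convergence in (ii) is almost sure.
\end{theorem}

By (iii), if (i) fails then no other continuous function can serve as a uniform limit either. The probability that $\cC_n$ contains all the labelled points tends to $(\int m)^N>0$, by exchangeability and Proposition~\ref{prop:regular}. This limit is $1$ when $\kappa=\infty$. The following cases can be read off from \eqref{eq:Theta}.

\begin{corollary}\label{cor:main}
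The exact lower bound on the length-scale. Under the assumptions of Theorem~\ref{thm:main}, suppose that $n\eps_n^{2s}\to0$.
\begin{enumerate}
\item If $\beta<2/d$, then (ii) holds. In particular, it holds for all $s>d/2$ at bounded mean degree.
\item If $\beta=2/d$, then (ii) holds if and only if $n\eps_n^d\to\infty$.
\item If $\beta>2/d$ and $\rho\equiv1$, then (ii) holds if and only if
\[
\omega_dn\eps_n^d-\Big(1-\frac2{d\beta}\Big)\log n-\Big(1+\frac{d+2}{d\beta}\Big)\log\log n\to+\infty .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Comparison with connectivity. For $\rho\equiv1$ the graph becomes connected at mean degree $\log n$. With the tent kernel, consistency begins at any diverging mean degree if $d=2$, and at mean degree $\frac13\log n+\frac83\log\log n$ if $d=3$. The last sentence of Theorem~\ref{thm:main} contains the well-posed case of \cite{WT}, with \eqref{eq:WT} replaced by $n\eps_n^d\gg\log n$ and $n\eps_n^{2s}\to0$.
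\end{remark}

\begin{remark}
What is not covered. We do not treat the critical value $\kappa\min\rho=\tau_c$. Also, the theorem characterizes uniform convergence. When $\Theta_n\not\to0$, it does not decide whether the minimizers converge in a weaker sense, such as $\mathrm{TL}^2$.
\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:prob} contains the probabilistic estimates and reduces the problem to deterministic sequences of graphs. We then prove compactness and $\Gamma$-convergence for the Dirichlet energy, upgrade these to uniform convergence of resolvents, and bound the Green's functions. The theorem is proved in Section~\ref{sec:final}.

Throughout, $n$ is large, $C,c>0$ do not depend on $n$, and we often drop the index $n$. Inner products and $L^p$ norms on sets of vertices refer to $\mu_n$. We regard $\Delta=\Delta_n$ as acting on functions on $\cC$, and write
\[
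E(v;U)=\frac1{2n}\sum_{y,z\in\Omega_n\cap U}c_{yz}(v(y)-v(z))^2,\qquad E(v)=E(v;\cC)=\langle v,\Delta v\rangle,
\]
\[
D_y=\sum_zc_{yz},\qquad\delta_y=n\one_{\{y\}},\qquad R_\alpha=(\alpha+\Delta)^{-1},\qquad R=R_1,\qquad\eps_*=\eps\log^3n .
\]
The entries of $R_\alpha$ are non-negative and decrease in $\alpha$, and $\alpha R_\alpha1=1$.

\subsection{Background Results}\label{sec:prob}

By passing to subsequences, it suffices to treat the \emph{sparse} case $k=O(\log n)$ and the \emph{dense} case $k/\log n\to\infty$. Sections~\ref{sec:geom} and~\ref{sec:traps} concern the sparse case.

The sample is a Poisson process of intensity $n\mu$ conditioned to have $n$ points. Hence the probability of any event is at most $C\sqrt n$ times its Poisson probability, and at most $C$ times if the event depends only on a set of $\mu$-measure at most $1/2$. We also use \emph{local convergence}: if $\kappa<\infty$, the sample near finitely many distinct points $x$, dilated by $1/\eps$, converges in total variation on bounded sets to independent processes $\cP_{\kappa\rho(x)}$.

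\subsubsection{Geometry of the Largest Component}\label{sec:geom}

Fix $M,K\ge1$. Partition $\Omega$ into cubes, called \emph{cells}, of side $h\ge M\eps$. We arrange that $h/\eps\to M$ and that $1/h$ is divisible by a power of two tending to infinity. Cells are adjacent if they touch, so an edge joins equal or adjacent cells. Let $jQ$ be the cell $Q$ dilated by $j$ about its centre, and let $n_Q$ be the number of vertices in $Q$.

A vertex is \emph{long} if it is connected to a vertex at $\ell^\infty$-distance at least $h$. A cell $Q$ is \emph{good} if it contains at least $k/K$ long vertices, $9Q$ contains at most $Kk$ vertices, and
\begin{equation}\label{eq:good}
\sum_{y,z\in3Q\text{ long}}(v(y)-v(z))^2\le K\sum_{y,z\in9Q}\eta(|y-z|/\eps)(v(y)-v(z))^2\qquad\text{for all }v.
\end{equation}
Otherwise it is \emph{bad}. This depends only on the sample in $9Q$. A \emph{bad cluster} is a connected component of the set of bad cells.

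Let $\mathcal W_n$ be the event that each bad cluster has at most $\log^2n$ cells and each cell has at most $\log^2n$ vertices. On $\mathcal W_n$ the bad clusters lift to $\Z^d$, and we call their maximal fillings \emph{holes}. For a hole $H$, let $\partial H$ be the set of cells outside $H$ and adjacent to it, and let $\|H\|$ be the number of cells plus the number of vertices in $H$. Then $H\cup\partial H$ has diameter at most $\eps_*$, and $\|H\|\le j_n:=\log^{2d+3}n$. Let $\cG$ be the union of the cells outside the holes. The \emph{core} $S$ is the set of long vertices in $\cG$.

\begin{lemma}\label{lem:structure}
Core and holes. On $\mathcal W_n$ the holes are disjoint, each $\partial H$ is connected and contained in $\cG$, and $S=\cC\cap\cG$. Each component other than $\cC$ has $\ell^\infty$-diameter less than $2h$ or lies in a hole.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be distinct bad clusters. If one lies in the filling of the other, the fillings are nested. Otherwise $\hat Z\cup\partial\hat Z$ is connected and avoids $Z'$, because $\partial\hat Z$ consists of good cells, and so it avoids $\hat Z'$. With Lemma~\ref{lem:timar}, this proves the claims about holes. A path of cells can be rerouted along the sets $\partial H$, so $\cG$ is connected.

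By \eqref{eq:good}, the long vertices of adjacent good cells are connected. Thus $S$ lies in one component. All vertices of a component of $\ell^\infty$-diameter at least $2h$ are long, so such a component either contains $S$ or lies in a hole. The components that avoid $S$ have at most $j_n$ vertices, whereas $S$ meets every ball of radius $2\eps_*$. Hence $S\subset\cC$.
\end{proof}

Suppose that each cell is bad with Poisson probability at most $p$. Any $j$ cells include $cj$ cells with disjoint sets $9Q$. At most $C^j$ connected sets of $j$ cells contain or surround a given cell. This gives the Peierls bound
\begin{equation}\label{eq:peierls}
\P(\text{a connected set of $j$ bad cells contains or surrounds }Q)\le(Cp^c)^j,\qquad j\le2\log^2n.
\end{equation}

\begin{lemma}\label{lem:bad}
Bad cells are rare. If $\kappa<\infty$, then $p$ can be made as small as we wish by the choice of $M$ and $K$. If $\kappa=\infty$, we can take $M=1$, a fixed $K$ and $p=Ce^{-ck}$.
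\end{lemma}

\begin{proof}
Let $\kappa=\infty$. Split $9Q$ into a bounded number of subcubes, so small that points of adjacent subcubes are within distance $\eps/2$. Except with probability $Ce^{-ck}$, each subcube contains between half and twice its expected number of vertices. Then all vertices in $3Q$ are long. To obtain \eqref{eq:good}, write $v(y)-v(z)$ as a sum of increments along a chain of adjacent subcubes, and average over the intermediate vertices.

Let $\kappa<\infty$, and consider $\cP_\tau$ with cells of side $M$. Call $Q$ \emph{fair} if it contains a long vertex and all long vertices of $3Q$ are connected within $9Q$. For fixed $\tau>\tau_c$, the probability of this tends to one as $M\to\infty$, by Theorem~\ref{thm:PP} and the existence of an unbounded component.

The convergence is locally uniform in $\tau$. Indeed, given $\tau_0$, fix a side $M_0$ for which unfair cells are so rare that \eqref{eq:peierls}, applied to them, decays exponentially. This remains true for $\tau$ near $\tau_0$. For a cell $Q$ of side $M$, the holes formed by the unfair $M_0$-cells near $9Q$ then have diameter at most $\sqrt M$, with probability tending to one uniformly in such $\tau$. By the proof of Lemma~\ref{lem:structure}, $Q$ then meets the corresponding core, so does every path in $7Q$ of diameter at least $M$, and the core vertices in $7Q$ are connected within $9Q$. So $Q$ is fair.

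By compactness, one $M$ works for all $\tau\in[\kappa\min\rho,\kappa\max\rho]$. A fair cell is good once $K$ exceeds an almost surely finite random variable. The law of $\cP_\tau\cap9Q$ is continuous in $\tau$ in total variation, so one $K$ works too. Local convergence finishes the proof, since replacing $M$ by $h/\eps$ changes the event with probability $o(1)$.
\end{proof}

We fix $M,K$ so that $Cp^c\le1/4$. By \eqref{eq:peierls} and Chernoff's bound, $\P(\mathcal W_n^c)$ decays faster than any power of $n$. For a cell $Q$, let $X_Q=\|\hat Z\|$ if $Q$ belongs to a bad cluster $Z$ with at most $\log^2n$ cells, and $X_Q=0$ otherwise. By Cauchy--Schwarz, for all $q,j_0\ge1$,
\begin{equation}\label{eq:moments}
\E[X_Q^q;\ \#Z\ge j_0]\le C_q\sum_{j\ge j_0}(Cp^c)^{j/2}(j^dk)^q .
\end{equation}
For $j_0=1$ the right-hand side is bounded in $n$, also when $\kappa=\infty$.

\subsubsection{Traps}\label{sec:traps}

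On $\mathcal W_n$, let $T$ solve $\Delta T=1$ on $\cC\setminus S$, with $T=0$ at all other vertices. This is the mean time that the random walk needs to reach the core. Set $T=0$ off $\mathcal W_n$. For a set $A$ of vertices let $c(\partial A)=\sum_{y\in A,z\notin A}c_{yz}$. A \emph{$t$-trap} is a connected set $A$ of at most $j_n$ vertices, of diameter at most $\eps_*$, such that
\[
0<c(\partial A)\le(\#A)^3/t .
\]

\begin{lemma}\label{lem:trap}
Slow vertices lie in traps. If $T(y)>2t$, then $y$ belongs to a $t$-trap.
\end{lemma}

\begin{proof}
For $0\le l<T(y)$ let $A_l$ be the component of $\{T>l\}$ containing $y$. It lies in a hole. Summing $\Delta T=1$ over $A=A_l$ gives $\sum_{z\in A,z'\notin A}c_{zz'}(T(z)-T(z'))=\#A$. For each edge in this sum, all levels $l$ with $A_l=A$ lie in $[T(z'),T(z))$. These levels therefore have measure at most $\#A/c(\partial A)$. The sets $A_l$ are nested, so distinct ones have distinct cardinalities. If none is a $t$-trap, then $T(y)\le t\sum_jj^{-2}<2t$.
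\end{proof}

\begin{lemma}\label{lem:count}
Number of traps. Fix $\theta<2$ and let $t\ge\eps^\theta$. If $\beta=0$, there are no $t$-traps. If $\beta>0$, their expected number is at most $C\Theta_nt^{-1/\beta}$.
\end{lemma}

\begin{proof}
If $\beta=0$, every edge has $c_{yz}\ge c/(k\eps^2)>j_n^3/t$. Let $\beta>0$. By W.2, the edges leaving a $t$-trap with $j$ vertices have length at least $(1-\delta_j)\eps$, where $\delta_j=C(k\eps^2j^3/t)^{1/\beta}\le n^{-c}$.

Condition on the positions of $j$ given sample points forming a connected set $A$. Let $P_0$ be the $\mu$-measure of the $\eps$-neighbourhood of $A$. Let $P_1\le Cj\delta_j\eps^d$ be the measure of the part of it at distance at least $(1-\delta_j)\eps$ from $A$. Since $nP_1\to0$, the probability that $A$ is a $t$-trap is at most
\[
nP_1(1-P_0+P_1)^{n-j-1}\le Ckj\delta_j(1-P_0)^{n-j}.
\]
The last factor is the probability that $A$ is a component. It therefore suffices to show, for every $q\ge1$,
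\begin{equation}\label{eq:small}
\E\sum_{A\text{ a component},\ \#A\le j_n}(\#A)^q\le C_q\,n\int_\Omega e^{-\omega_dk\rho}.
\end{equation}
The right-hand side is at least $n^{-C}$, so we may restrict to $\mathcal W_n$. If $\kappa<\infty$, it is of order $n$, and \eqref{eq:small} follows from Lemma~\ref{lem:structure}, \eqref{eq:moments} and the bounded moments of $n_Q$.

Let $\kappa=\infty$. As $\rho$ is Lipschitz and $k\eps\to0$, isolated vertices satisfy the required bound. For a large constant $r_1$, the components of diameter greater than $r_1\eps$ contribute at most $Cne^{-\omega_dk\max\rho}$, by Lemma~\ref{lem:structure} and \eqref{eq:moments} with $p=Ce^{-ck}$.

For any other component, let its diameter $r\eps$ be attained at $y,z$. The component lies in the lens $\bar B(y,r\eps)\cap\bar B(z,r\eps)$, and the part of $B(y,\eps)\cup B(z,\eps)$ outside the lens is empty. This empty region contains the two half-balls facing away from the lens. It also contains a part of the slab between them, of volume at least $c(r_1)r\eps^d$. For small $r$ this holds because the lens has volume $O(r^d\eps^d)$, and for the remaining $r\le r_1$ it holds by compactness. Given that the region is empty, the number of further vertices in the lens is binomial with mean at most $Ckr$. These components therefore contribute at most
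\[
Cn\int_\Omega e^{-\omega_dk\rho}\int_0^{r_1}k(2+kr)^qe^{-ckr}\,dr\le Cn\int_\Omega e^{-\omega_dk\rho}.\qedhere
\]
\end{proof}

Write $r_x(y)=|y-x|+\eps_*$. By Chernoff's bound on a grid of mesh comparable to $\eps_*$, with probability tending to one,
\begin{equation}\label{eq:volume}
\mu_n(B(x,r))\le Cr^d\qquad\text{for all }x\in\Omega,\ r\ge\eps_* .
\end{equation}

\begin{proposition}\label{prop:T}
Trapping times. For each $t>0$, $\mu_n(T>t)\to0$ and $T(x_i)\to0$ in probability. If $\Theta_n\to0$, then also $\max T\to0$ in probability, and for each $\theta\in(1,2)$, with probability tending to one,
\begin{equation}\label{eq:anchored}
T\le8\,r_{x_i}^\theta\qquad\text{for all }i\le N.
\end{equation}
\end{proposition}

\begin{proof}
The case $\beta=0$ is immediate from the last two lemmas. Let $\beta>0$. We always have $\Theta_n\le\eps^{2/\beta-d}\log^Cn$. By exchangeability,
\[
\P(T(x_i)>2t)=\E\mu_n(T>2t)\le Cj_n\Theta_nt^{-1/\beta}/n\to0 .
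\]
Also $\P(\max T>2t)\le C\Theta_nt^{-1/\beta}$.

For $r=2^j\eps_*\le C$, $j\ge0$, let $U_r$ be the set of points within distance $r$ of an $r^\theta$-trap. If $x_i$ lies in no $U_r$, Lemma~\ref{lem:trap} gives $T\le8r_{x_i}^\theta$. On the event \eqref{eq:volume}, each trap contributes at most $Cr^d$ to $\mu_n(U_r)$. By exchangeability, \eqref{eq:anchored} thus fails with probability at most $o(1)+C\Theta_n\sum_rr^{d-\theta/\beta}$. The second term is at most $C\Theta_n$ if $d>\theta/\beta$, and at most $\eps^{(2-\theta)/\beta}\log^Cn$ otherwise.
\end{proof}

\subsubsection{Cell Problems}

For $L$ a power of two, group the cells into cubic \emph{blocks} of side $Lh$. On each block $\square$ define a symmetric matrix $\mathbf a_{n,L}$ by
\[
\xi\cdot\mathbf a_{n,L}\,\xi=|\square|^{-1}\min E(v;\square).
\]
The minimum is over $v:\Omega_n\cap\square\to\R$ with $v(y)=\xi\cdot y$ within distance $\eps$ of $\partial\square$.

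\begin{lemma}\label{lem:cell}
Convergence of the cell problems. There is a non-decreasing function $\mathsf a(\tau)\le\tau^2$ such that $J_L(\tau,\xi)\to\mathsf a(\tau)|\xi|^2$ in $L^1(\P)$. Moreover,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\E\|\mathbf a_{n,L}-a\,\mathrm{Id}\|_{L^1(\Omega)}=0 .
\]
In the dense case this also holds almost surely without the expectation.
\end{lemma}

\begin{proof}
Tile $[0,L]^d$, up to a boundary strip, by cubes of side $l$. Use the minimizers of \eqref{eq:cell} in the tiles and the affine function elsewhere. This bounds $J_L$ by an average of independent copies of $J_l$, plus a term of mean at most $C(1/l+l/L)$. With $J_*=\liminf_L\E J_L$, the law of large numbers gives $\E(J_L-J_*)_+\to0$, and hence $\E|J_L-J_*|\to0$. The limit is a quadratic form in $\xi$ with the symmetries of the cube, so it is a multiple of $|\xi|^2$. Adding points increases $J_L$, and the affine competitor gives $\mathsf a(\tau)\le\tau^2$.

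The affine competitor also bounds $\E|\mathbf a_{n,L}(x)|^2$ uniformly. It is therefore enough to prove the second claim at a fixed point $x$. For $\kappa<\infty$ this follows from local convergence and scaling.

Let $\kappa=\infty$ and fix $L$. Dilate the block containing $x$ by $1/\eps$ and give each vertex mass $1/k$. This measure converges weakly, in probability, to $\rho(x)\,dy$. Consequently $k^{-1}\sum_z\eta(|y-z|)(y-z)\to0$ uniformly over the vertices $y$ at distance at least $1$ from the boundary. The chaining argument of Lemma~\ref{lem:bad} gives a Poincar\'e inequality, with a constant depending only on $L$, for functions that vanish in the boundary layer. Expanding the energy around the affine function now shows that this function is minimal up to $o(1)$. Its normalized energy tends to $\rho(x)^2|\xi|^2(1+O(1/L))$. In the dense case, the weak convergence holds almost surely and uniformly over the blocks, by Chernoff's bound and the Borel--Cantelli lemma.
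\end{proof}

\subsubsection{Regular Sequences}

In the dense case we take $M=1$. By the argument of Lemma~\ref{lem:bad} and the Borel--Cantelli lemma, almost surely for large $n$ there are no bad cells, $S=\cC=\Omega_n$, $T=0$ and $D_y\asymp\eps^{-2}$ for all $y$. We denote this event by $\mathcal W_n$ as well.

A deterministic sequence of samples, indexed by a subsequence of $n$, is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $\mathcal W_n$ and \eqref{eq:volume} hold.
\item[(R2)] For each $q\ge1$, $h^d\sum_H\|H\|^q+h^d\sum_Q(n_Q/k)^q\le C_q$.
\item[(R3)] The restriction of $\mu_n$ to $\cC$ converges weakly to $m\,dx$.
\item[(R4)] There are powers of two $L_n\to\infty$ with $L_nh\to0$ such that $\mathbf a_{n,2^jL_n}\to a\,\mathrm{Id}$ in $L^1(\Omega)$ for each $j\ge0$.
\item[(R5)] $T\to0$ in $\mu_n$-measure, and $T(x_i)\to0$ for $i\le N$.
\end{itemize}

\begin{proposition}\label{prop:regular}
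Samples are regular. There are events $\mathcal A_n$ with $\P(\mathcal A_n)\to1$ such that every sequence of samples chosen from the $\mathcal A_n$ is regular. In the dense case, $(\Omega_n)$ is almost surely regular for large $n$.
\end{proposition}

\begin{proof}
The dense case follows from the discussion above, Lemma~\ref{lem:cell} and the law of large numbers. In the sparse case, by a diagonal argument, it suffices to check each condition in probability. Condition (R1) was shown above, (R4) follows from Lemma~\ref{lem:cell} if $L_n$ grows slowly enough, and (R5) is in Proposition~\ref{prop:T}.

For (R2), note that $\sum_H\|H\|^q\le\sum_QX_Q^q$. In the Poisson model the variables $X_Q^q+(n_Q/k)^q$ have bounded moments and are independent at distances beyond $Ch\log^2n$. Their average has variance at most $n^{-1}\log^Cn$. Chebyshev's inequality gives (R2), even after the loss of the factor $C\sqrt n$.

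For (R3), restrict $\mu_n$ to the vertices whose component has diameter at least $r\eps$. If $\kappa<\infty$, local convergence at one and at two points shows that this measure converges in probability to $\rho\,p_r(\kappa\rho)\,dx$, where $p_r\downarrow p_\infty$ as $r\to\infty$. If $\kappa=\infty$, it converges to $\rho\,dx$. For large $r$, those of its vertices that are not in $\cC$ lie in holes with $\|H\|\ge cr$. By (R2) they have mass at most $C/r$.
\end{proof}

\emph{Until Section~\ref{sec:final} we work along a fixed regular sequence.} By (R2) and Cauchy--Schwarz, for every union of cells $U$ and every $Y\subset\Omega_n$,
\begin{equation}\label{eq:ui}
\mu_n(U)\le C|U|^{1/2},\qquad\frac{\eps^2}n\sum_{y\in Y}D_y\le C\mu_n(Y)^{1/2},\qquad\max_y\eps^2D_y\le C\eps^{-1/2}.
\end{equation}
Each hole is adjacent to a cell of $\cG$, and each cell to at most $3^d$ holes. By (R2) and Cauchy--Schwarz, the holes that meet a fixed ball $B$ have volume at most $C|\cG\cap2B|^{1/2}$. Hence
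\begin{equation}\label{eq:density}
\liminf_n\mu_n(S\cap B)>0\qquad\text{for every ball }B.
\end{equation}

\subsection{Compactness}

Let $v:\cC\to\R$. For $Q\subset\cG$ let $v_Q$ be the mean of $v$ over $S\cap Q$. For each hole $H$ fix a cell $Q_H\subset\partial H$, and set $v_Q=v_{Q_H}$ for $Q\subset H$. We use three modifications of $v$:
\begin{itemize}
\item $\hat v:\Omega\to\R$ equals $v_Q$ on $Q$;
\item $\bar v:\Omega\to\R$ is the multilinear interpolation of the values $v_Q$ at the cell centres;
\item $v^\circ:\cC\to\R$ equals $v$ on $S$ and satisfies $\Delta v^\circ=0$ on $\cC\setminus S$.
\end{itemize}
Then $E(v^\circ)\le E(v)$. By the maximum principle, the values of $v^\circ$ in a hole $H$ lie between the extreme values of $v$ on $S\cap\partial H$, and
\begin{equation}\label{eq:harm}
|v-v^\circ|\le T\max_{\cC\cap H}|\Delta v|\qquad\text{in }H.
\end{equation}

\begin{lemma}\label{lem:interp}
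Interpolation. Let $1\le p<2$, and let $q\ge1$ satisfy $1/q>1/2-1/d$. Then
\[
\|\nabla\bar v\|_{L^p(\Omega)}+\inf_{b\in\R}\|\hat v-b\|_{L^q(S)}\le CE(v)^{1/2},
\]
\[
\|\hat v-\bar v\|_{L^p(\Omega)}+\|v-\hat v\|_{L^2(S)}+\|v^\circ-\hat v\|_{L^1(\cC)}\le C\eps E(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $e_Q=h^{-d}E(v;\cC\cap9Q)$ and $e_H=\sum_{Q\subset\partial H}e_Q$. Then $h^d\sum e_Q+h^d\sum e_H\le CE(v)$. For adjacent cells $Q,Q'\subset\cG$, \eqref{eq:good} gives
\[
(v_Q-v_{Q'})^2+\frac1k\sum_{y\in S\cap Q}(v(y)-v_Q)^2\le C\eps^2e_Q .
\]
This proves the bound in $L^2(S)$. Since $\partial H$ is connected, the $v_Q$ oscillate by at most $C\eps(\|H\|e_H)^{1/2}$ over $H\cup\partial H$. Therefore
\[
\int_\Omega|\nabla\bar v|^p+\eps^{-p}|\hat v-\bar v|^p\le Ch^d\sum_Qe_Q^{p/2}+Ch^d\sum_H\|H\|^2e_H^{p/2}\le CE(v)^{p/2},
\]
by H\"older's inequality and (R2). In $H$ we have $|v^\circ-\hat v|\le C\eps(k\|H\|e_H)^{1/2}$. As $\sqrt k/n\le Ch^d$, the holes contribute at most $C\eps h^d\sum_H\|H\|^{3/2}e_H^{1/2}\le C\eps E(v)^{1/2}$ to the norm in $L^1(\cC)$. Finally, $\mu_n(S\cap Q)\le C|Q|$ gives $\|\hat v-b\|_{L^q(S)}\le C\|\bar v-b\|_{L^q(\Omega)}$, and we apply the Sobolev inequality with $p$ close to $2$.
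\end{proof}

We say that $v_n:\cC\to\R$ converges \emph{weakly} to $v$ if $\langle v_n,\phi\rangle\to\int v\phi m$ for all $\phi\in C(\Omega)$. It converges \emph{strongly} if $\|v_n-\phi\|_{L^2(\cC)}\to\|v-\phi\|_{L^2(m)}$ for all $\phi\in C(\Omega)$. This is the analogue on $\cC$ of $\mathrm{TL}^2$ convergence \cite{GTS}. The inner product of a bounded weakly convergent sequence with a strongly convergent one converges to that of the limits.

\begin{corollary}\label{cor:compact}
Compactness. If $\|v_n\|_\infty+E(v_n)\le C$, then along a subsequence $\bar v_n\to v$ in $L^1(\Omega)$ and $v_n^\circ\to v$ strongly.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:interp}, Rellich's theorem and boundedness, $\bar v_n$ and $\hat v_n$ converge in $L^4(\Omega)$ along a subsequence, and $\|v_n^\circ-\hat v_n\|_{L^2(\cC)}\to0$. By (R2), $\limsup\|\hat v_n-\phi\|_{L^2(\cC)}\le C\|v-\phi\|_{L^4(\Omega)}$ for continuous $\phi$. Approximate $v$ by such functions and use (R3).
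\end{proof}

\subsection{$\Gamma$-Convergence}

\begin{proposition}\label{prop:limsup}
The $\limsup$-inequality. For $\phi\in C^\infty(\Omega)$ there are $v_n$ with $\max_\cC|v_n-\phi|\to0$ and $\limsup E(v_n)\le\int a|\nabla\phi|^2$.
\end{proposition}

\begin{proof}
On each block $\square$ of side $L_nh$, let $\xi_\square$ be the gradient of $\phi$ at the centre, and let $v_\square$ solve the cell problem with this slope. Set $v_n(y)=\phi(y)+v_\square(y)-\xi_\square\cdot y$. Each component of $\cC\cap\square$ reaches the boundary layer, so $|v_n-\phi|\le CL_nh$ on $\cC$ by the maximum principle.

On $\square$ the function $v_n-v_\square$ has Lipschitz constant $O(L_nh)$. By \eqref{eq:ui}, the total energy of these differences tends to zero. An edge between two blocks has both ends in the boundary layers, where $v_n=\phi$. These edges contribute $o(1)$, again by \eqref{eq:ui}. The claim now follows from (R4).
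\end{proof}

\begin{corollary}\label{cor:elliptic}
Ellipticity. The functions $a$ and $m$ are bounded between positive constants.
\end{corollary}

\begin{proof}
As $\mathsf a$ and $p_\infty$ are monotone, we only need $\mathsf a(\tau)>0$ for $\tau>\tau_c$. This has not been used so far. Apply Proposition~\ref{prop:limsup} and Lemma~\ref{lem:interp} with $\rho\equiv1$ and $\kappa=\tau$. Since $\bar v_n\to\phi$, we get $\|\nabla\phi\|_{L^1}^2\le C\mathsf a(\tau)\|\nabla\phi\|_{L^2}^2$.
\end{proof}

\begin{proposition}\label{prop:liminf}
The $\liminf$-inequality. If $E(v_n)\le C$ and $\bar v_n\to v$ in $L^1(\Omega)$, then $v\in H^1(\Omega)$ and $\liminf E(v_n)\ge\int a|\nabla v|^2$.
\end{proposition}

\begin{proof}
We may assume that $v_n=v_n^\circ$ and that $E(v_n)$ converges.

\emph{Step 1: a scale at which $v_n$ is nearly affine.} Let $\varphi_r$ be the Gaussian mollifier of width $r$, and let $r_j=2^jL_nh$. The gradient $\nabla\bar v_n$ is bounded in $L^{3/2}$. For $t>0$ it thus splits as $g'+g''$ with $|g'|\le t$ and $\|g''\|_{L^1}\le Ct^{-1/2}$. By Plancherel's theorem, $\sum_j\|r_j\nabla\varphi_{r_j}*g'\|_{L^2}^2\le Ct^2$. Taking $t=J^{1/3}$, we find $r=r_j$ with $j\le J$ and
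\[
r\|\nabla^2\varphi_r*\bar v_n\|_{L^1}\le CtJ^{-1/2}+Ct^{-1/2}\le CJ^{-1/6}.
\]
Let $J=J_n\to\infty$ so slowly that $r_{2J}\to0$ and (R4) holds uniformly in $j\le2J$. Use blocks of side $l=r_{j'}\asymp J^{1/12}r$. On each block let $f_n$ be the affine function with the same mean and the same mean gradient $\xi_n$ as $\varphi_r*\bar v_n$. By Poincar\'e's inequality and Lemma~\ref{lem:interp},
\[
\|\hat v_n-f_n\|_{L^1(\Omega)}\le Cr+Cl^2\|\nabla^2\varphi_r*\bar v_n\|_{L^1}\le Cr=o(l).
\]
The piecewise constant field $\xi_n$ is bounded in $L^{3/2}$ and converges weakly to $\nabla v$. By Lemma~\ref{lem:interp} and \eqref{eq:ui}, $(v_n-f_n)/l\to0$ in $\mu_n$-measure on $\cC$.

Extend $v_n$ to each other component by a constant, namely the value of $f_n$ at one of its vertices. This adds no energy. By Lemma~\ref{lem:structure} and (R2), for $t\geq C$ those components with diameter above $th$ have mass at most $C/t$. Since $h=o(l)$, we get $(v_n-f_n)/l\to0$ in $\mu_n$-measure on all of $\Omega_n$.

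\emph{Step 2: boundary values.} On each block let $\chi=(\operatorname{dist}(\cdot,\partial\square)-\eps)_+$, and let $w_n$ be the median of $f_n-\chi$, $v_n$ and $f_n+\chi$. Up to a constant, $w_n$ is admissible in the cell problem with slope $\xi_n$. By Step 1 and \eqref{eq:ui}, $\mu_n(w_n\ne v_n)\to0$. Along an edge in a block where $|\xi_n|\le t$,
\[
|w_n(y)-w_n(z)|\le\max\{|v_n(y)-v_n(z)|,(t+1)\eps\}.
\]
So for fixed $t$, by (R4) and \eqref{eq:ui},
\[
\int_{\{|\xi_n|\le t\}}a|\xi_n|^2=\int_{\{|\xi_n|\le t\}}\xi_n\cdot\mathbf a_{n,l/h}\,\xi_n+o(1)\le E(v_n)+o(1).
\]
A weak limit point $\xi^t$ of $\xi_n\one_{\{|\xi_n|\le t\}}$ therefore satisfies $\int a|\xi^t|^2\le\lim E(v_n)$ and $\|\xi^t-\nabla v\|_{L^1}\le Ct^{-1/2}$. Let $t\to\infty$ and use Fatou's lemma.
\end{proof}

\subsection{Discrete Regularity}\label{sec:reg}

In this subsection and the next we assume $n\eps^{2s}\to0$. Then $s>d/2$ by L.1. Moreover, powers of $\log n$ and small powers of $n$ are dominated by small powers of $1/\eps$. We make no assumption on $\Theta_n$ for now.

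\begin{lemma}\label{lem:max}
Quantitative maximum principle. Fix $\gamma\in(0,1)$. Let $F:\cC\to\R$ and let $\phi:\Omega\to\R$ be $\Lambda$-Lipschitz. Put $A=S\cap\{F>\phi\}$ and $\varrho=\mu_n(A)^{1/d}$. Suppose that $\mu_n(A)\le\mu_n(S)/2$, and that $\Delta F\le g\one_{B(x,r)}$ within distance $\eps_*$ of $A$, for a constant $g\ge0$. Then
\[
\max_S(F-\phi)\le C\Lambda(\eps+\varrho)^\gamma+Cg\,(\eps+\min\{\varrho,r\})^{2\gamma}.
\]
\end{lemma}

\begin{proof}
For $y\in S$ let $W(y)=1+\sum_{H:\,y\in\partial H}\|H\|^2$. By (R2), $W$ is bounded in every $L^q(S)$, $q<\infty$. Fix a small $\delta>0$ and let $\Phi(b)=b^{1/2-\delta}(\eps+b^{1/d})$. Suppose that $\zeta$ vanishes on at least half of $S$. Then the constant subtracted from $\hat\zeta$ in Lemma~\ref{lem:interp} is itself $O(E(\zeta)^{1/2})$. That lemma and H\"older's inequality give
\begin{equation}\label{eq:sob}
\int_YW|\zeta|\,d\mu_n\le C\Phi(\mu_n(Y))E(\zeta)^{1/2}\qquad\text{for all }Y\subset S.
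\end{equation}

Let $v=F-\phi$. For $t\ge0$ put $A_t=S\cap\{v>t\}$ and $\zeta=((v-t)_+)^\circ$, and suppose that $\mu_n(A_t)\le b$. We have $\Delta\zeta=0$ off $S$ and $v-t=\zeta$ on $A_t$. On $S\setminus A_t$ we have $\zeta=0$, $\Delta\zeta\le0$ and $v-t\le0$. Hence
\[
E(\zeta)\le\langle v-t,\Delta\zeta\rangle=\langle\Delta F,\zeta\rangle-\langle\Delta\phi,\zeta\rangle .
\]
The function $\zeta\ge0$ is supported in $A_t$ and the holes $H$ with $A_t\cap\partial H\ne\emptyset$. In such a hole it is at most its maximum over $A_t\cap\partial H$. Also, $\eps^2D_y\le C$ on $S$ and $\eps^2D_y\le C\|H\|$ in $H$. With $b_0=C(r+\eps_*)^d$, it follows from \eqref{eq:volume}, \eqref{eq:sob} and Cauchy--Schwarz that
\begin{align*}
\langle\Delta F,\zeta\rangle&\le g\int_{A_t\cap B(x,r+\eps_*)}W\zeta\,d\mu_n\le Cg\,\Phi(b\wedge b_0)E(\zeta)^{1/2},\\
|\langle\Delta\phi,\zeta\rangle|&\le C\Lambda\Big(\int_{A_t}W\,d\mu_n\Big)^{1/2}E(\zeta)^{1/2}\le C\Lambda b^{1/2-\delta}E(\zeta)^{1/2}.
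\end{align*}
This bounds $E(\zeta)^{1/2}$. By \eqref{eq:sob} with $Y=A_t$ and Markov's inequality, $\mu_n(A_{t+t'})\le b/2$ for
\[
t'=C\Lambda b^{-2\delta}(\eps+b^{1/d})+Cg\,\Phi(b)\Phi(b\wedge b_0)/b .
\]
Iterate over $b=2^{-j}\mu_n(A)$ until $b<1/n$, at which point the level set is empty. For $b\ge b_0$ we have $\Phi(b)/b\le Cb^{1/d-1/2-\delta}$, and this exponent is negative. The increments $t'$ therefore sum to at most
\[
C\Lambda\big(n^{2\delta}\eps+\varrho^{1-2d\delta}\big)+Cg\big(n^{2\delta}\eps^2+\min\{\varrho,r+\eps_*\}^{2-2d\delta}\big).
\]
As $n\le\eps^{-2s}$, the claim follows for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:upgrade}
From weak to uniform convergence. Let $F_n\to F$ weakly. Let $U$ be an open set on which $F$ is continuous and $|F_n|+|\Delta F_n|\le C$. Then $F_n^\circ\to F$ uniformly on $\cC\cap V$ for each compact $V\subset U$.
\end{lemma}

\begin{proof}
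Let $\chi\in C_c^\infty(U;[0,1])$ equal $1$ on an open set $U'\supset V$. Then
\[
E(\chi F_n)=\langle\chi^2F_n,\Delta F_n\rangle+\frac1{2n}\sum_{y,z\in\cC}c_{yz}F_n(y)F_n(z)(\chi(y)-\chi(z))^2\le C
\]
by \eqref{eq:ui}. By \eqref{eq:harm}, $|(\chi F_n)^\circ-\chi F_n|\le C(T+\eps_*)$. So Corollary~\ref{cor:compact} and (R5) show that $\chi F_n\to\chi F$ strongly.

Given $\delta>0$, choose a Lipschitz $\phi\ge\chi F+\delta$ such that $\phi\le F+2\delta$ near $V$ and $\phi>\sup_n\|\chi F_n\|_\infty$ outside a compact subset of $U'$. The set $S\cap\{\chi F_n>\phi\}$ lies in that compact subset, and its mass tends to zero. Lemma~\ref{lem:max} gives $F_n\le F+2\delta+o(1)$ on $S$ near $V$. The same argument applies to $-F_n$, and the maximum principle extends both bounds to $F_n^\circ$ in the holes.
\end{proof}

\begin{proposition}\label{prop:resolvent}
Convergence of resolvents. Let $\alpha>0$, and let $f_n$ be uniformly bounded and converge weakly to $f$. Then $|R_\alpha f_n-\cR_\alpha f|\le CT+o(1)$ uniformly on $\cC$.
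\end{proposition}

\begin{proof}
The function $v_n=R_\alpha f_n$ minimizes $E(v)+\alpha\langle v,v\rangle-2\langle f_n,v\rangle$. The quantities $\|v_n\|_\infty$, $\|\Delta v_n\|_\infty$ and $E(v_n)$ are bounded. By Corollary~\ref{cor:compact}, \eqref{eq:harm} and (R5), every subsequence has a strongly convergent subsequence. By Propositions~\ref{prop:limsup} and~\ref{prop:liminf}, its limit minimizes $\int a|\nabla v|^2+(\alpha v^2-2fv)m$ over $H^1(\Omega)$. The limit is thus $\cR_\alpha f$, which is continuous. Apply Lemma~\ref{lem:upgrade} with $U=\Omega$, and then \eqref{eq:harm}.
\end{proof}

By (R5), $R_\alpha f_n$ is again bounded and converges strongly, so the proposition can be iterated.

\subsection{Bounds on Green's Functions}

The first bound holds however deep the traps are.

\begin{lemma}\label{lem:green}
The first-order Green's function. For each $\theta\in(1,2)$,
\begin{align}
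R\one_{B(x,r)}&\le Cr^\theta+T&&\text{for }x\in\Omega,\ r\ge\eps,\label{eq:mass}\\
R\delta_z(y)&\le C|y-z|^{\theta-d}&&\text{for }y,z\in\cC,\ |y-z|\ge2\eps_*.\label{eq:green}
\end{align}
The same bounds hold for $R_{1/2}$.
\end{lemma}

\begin{proof}
The proof for $R_{1/2}$ is identical, so we consider $R$. Let $B=B(x,r)$ and $F=R\one_B$. Then $\Delta F\le\one_B$ and $\|F\|_{L^1}\le\mu_n(B)\le Cr^\theta$. By Markov's inequality and \eqref{eq:density}, Lemma~\ref{lem:max} applies with the constant $\phi=C\mu_n(B)$. It gives $F\le Cr^\theta$ on $S$. As $F-T$ is subharmonic off $S$, \eqref{eq:mass} follows.

Now let $F=R\delta_z$, and let $\gamma<1$ be close to $1$. The function $R\one_{S\cap B}$ is subharmonic off $S$. By the symmetry of $R$ and the first part,
\begin{equation}\label{eq:mass2}
\int_{S\cap B(x,r)}F\,d\mu_n=R\one_{S\cap B(x,r)}(z)\le C_\gamma r^{2\gamma}\qquad(r\ge\eps).
\end{equation}
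It follows that $F(y)\le C\eps^{2\gamma-d}$ for $y\in S\setminus\{z\}$. In the sparse case, use $F(y)\le n\int_{S\cap B(y,\eps)}F\,d\mu_n$ and absorb the factor $k$ by applying \eqref{eq:mass2} with a larger $\gamma$. In the dense case, $\Delta F(y)\le0$ and $D_y\ge c\eps^{-2}$ give $F(y)\le C\eps^{-d}\int_{B(y,\eps)}F\,d\mu_n$.

Let $y_0$ maximize $|y-z|^{d-\theta}F(y)$ over $S$, and put $w=|y_0-z|$. If $w\le\eps^{\gamma^2}$, the maximum is at most $C\eps^{\gamma^2(d-\theta)+2\gamma-d}$, which is bounded for $\gamma$ close to $1$.

Suppose that $w>\eps^{\gamma^2}$. On $S\cap B(y_0,w/2)$ we have $F\le2^dF(y_0)$. Apply Lemma~\ref{lem:max} with $g=0$ to
\[
F\one_{B(y_0,w/2)}\qquad\text{and}\qquad\phi=F(y_0)\Big(\frac12+2^{d+2}\frac{|\cdot-y_0|}w\Big).
\]
The set $A$ lies in $B(y_0,w/4)$, near which the first function is subharmonic. Either $\mu_n(A)>\mu_n(S)/2$, or the lemma gives $1\le Cw^{-1}(\eps+\varrho)^\gamma$. Since $\eps^\gamma=o(w)$, in both cases $\mu_n(A)\ge cw^{d/\gamma}$. As $F\ge F(y_0)/2$ on $A$, \eqref{eq:mass2} gives $F(y_0)\le Cw^{2\gamma-d/\gamma}\le Cw^{\theta-d}$. This proves \eqref{eq:green} on $S$. The maximum principle extends it to the holes.
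\end{proof}

For higher powers of the resolvent the traps do matter. We consider vertices $x=x^{(n)}\in\cC$ such that
\begin{equation}\label{eq:pole}
D_x\ge c\eps^{-2}\qquad\text{and}\qquad T\le C_\theta\,r_x^\theta\quad\text{for every }\theta\in(1,2).
\end{equation}

\begin{proposition}\label{prop:iterated}
Iterated resolvents. Assume \eqref{eq:pole} and let $\theta\in(1,2)$ be irrational. For each integer $j>d/\theta$ and all $\alpha\ge1$,
\[
\|R_\alpha^j\delta_x\|_\infty\le C\alpha^{d/\theta-j}+n(\alpha+D_x)^{-j}.
\]
\end{proposition}

\begin{proof}
To evaluate $Rf(y)$, split $f$ into its parts inside and outside $B(y,2\eps_*)$. On this ball $r_x\asymp r_x(y)$, and $R\one_{B(y,2\eps_*)}(y)\le Cr_x(y)^\theta$ by \eqref{eq:mass} and \eqref{eq:pole}. Outside it we use \eqref{eq:green} and sum over dyadic annuli with \eqref{eq:volume}. We obtain the usual estimates for Riesz potentials:
\begin{equation}\label{eq:riesz}
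R(r_x^{-t})\le Cr_x^{\theta-t}\quad(\theta<t<d),\qquad R(r_x^{-t}\one_{\{r_x\le r\}})\le Cr^{\theta-t}\quad(0<t<\theta,\ r>0).
\end{equation}

Let $f(y)=nc_{xy}/D_x$. This function has unit mass, and $f\le C\eps^{-d}\one_{B(x,\eps)}$. We claim that $Rf\le Cr_x^{\theta-d}$. At distance at least $3\eps_*$ from $x$ this follows from \eqref{eq:green}. Closer to $x$, use \eqref{eq:mass} and \eqref{eq:pole} with some $\theta'\in(\theta,2)$ to get $Rf\le C\eps^{-d}\eps_*^{\theta'}\le C\eps_*^{\theta-d}$.

Let $i_0=\lfloor d/\theta\rfloor$. By \eqref{eq:riesz} and induction,
\[
R_\alpha^if\le R^if\le Cr_x^{i\theta-d}\le CD_x^{d/\theta-i}\qquad(1\le i\le i_0).
\]
Put $t=d-i_0\theta\in(0,\theta)$ and split $r_x^{-t}$ at $r=\alpha^{-1/\theta}$. Then $R_\alpha(r_x^{-t})\le Cr^{\theta-t}+\alpha^{-1}r^{-t}\le C\alpha^{t/\theta-1}$. Hence $R_\alpha^if\le C\alpha^{d/\theta-i}$ for $i>i_0$.

Finally, $\Delta\delta_x=D_x(\delta_x-f)$ gives $R_\alpha\delta_x=(\alpha+D_x)^{-1}(\delta_x+D_xR_\alpha f)$. Iterating,
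\[
R_\alpha^j\delta_x=(\alpha+D_x)^{-j}\delta_x+\sum_{i=1}^j\frac{D_x}{(\alpha+D_x)^{j-i+1}}R_\alpha^if .
\]
By the bounds above, each term of the sum is at most $C\alpha^{d/\theta-j}$.
\end{proof}

\begin{proposition}\label{prop:G}
Convergence of the fractional Green's function. Assume \eqref{eq:pole}, $\max T\to0$ and $x\to\bar x$. Let $f_x=\delta_x-1/\mu_n(\cC)$ and $G_n(x,\cdot)=\Delta^{-s}f_x$. Then $G_n(x,\cdot)\to G^{(s)}(\bar x,\cdot)$ uniformly on $\cC$.
\end{proposition}

\begin{proof}
Since $\max T\to0$, the convergence in Proposition~\ref{prop:resolvent} is uniform. We first show that
\begin{equation}\label{eq:gap}
\|v\|_\infty\le C\|\Delta v\|_\infty\qquad\text{whenever }\langle v,1\rangle=0 .
\end{equation}
Otherwise there are $v_n$ of mean zero with $\|v_n\|_\infty=1$ and $\|\Delta v_n\|_\infty\to0$. Along a subsequence they converge weakly to some $v$. As $v_n=R(v_n+\Delta v_n)$, they converge uniformly and $v=\cR_1v$. So $v$ is constant and has mean zero, a contradiction. Since $\|\Delta R_\alpha f\|_\infty\le2\|f\|_\infty$, \eqref{eq:gap} shows that $R_\alpha$ is bounded in $L^\infty$ on functions of mean zero, uniformly in $\alpha>0$.

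Fix an integer $\nu>s+1$ and an irrational $\theta\in(1,2)$ with $d/\theta<s$. By the spectral theorem,
\begin{equation}\label{eq:bala}
G_n(x,\cdot)=c_{\nu,s}\int_0^\infty\alpha^{\nu-s-1}R_\alpha^\nu f_x\,d\alpha ,
\end{equation}
and the same formula holds for $\cL$. By Proposition~\ref{prop:iterated} and $nD_x^{-s}\le Cn\eps^{2s}$, the functions $R^{\nu-1}\delta_x$ are uniformly bounded. They converge weakly, because $\langle R^{\nu-1}\delta_x,\phi\rangle=R^{\nu-1}\phi(x)\to\cR_1^{\nu-1}\phi(\bar x)$. So $R^\nu f_x$ converges uniformly to its continuum counterpart.

Now use $R_\alpha^\nu=(1+(1-\alpha)R_\alpha)^\nu R^\nu$. It shows that $R_\alpha^\nu f_x$ converges uniformly for each $\alpha>0$, and that it is bounded uniformly for $\alpha\in(0,\alpha_0]$. By dominated convergence, the part $\alpha\le\alpha_0$ of \eqref{eq:bala} converges uniformly. By Proposition~\ref{prop:iterated}, the remaining part is at most
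\[
C\alpha_0^{d/\theta-s}+Cn\int_0^\infty\frac{\alpha^{\nu-s-1}}{(\alpha+D_x)^\nu}\,d\alpha\le C\alpha_0^{d/\theta-s}+Cn\eps^{2s}
\]
in absolute value. Passing to the limit in Proposition~\ref{prop:iterated} bounds the continuum tail by $C\alpha_0^{d/\theta-s}$ as well. Let $n\to\infty$ and then $\alpha_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

If $I_n\ne\emptyset$, the minimizer satisfies the discrete version of \eqref{eq:spline}:
\begin{equation}\label{eq:EL}
\Delta^su_n=\pi_n:=\sum_{i\in I_n}b_{n,i}\delta_{x_i},\qquad\sum_{i\in I_n}b_{n,i}=0,\qquad u_n=b_{n,0}+\sum_{i\in I_n}b_{n,i}G_n(x_i,\cdot).
\end{equation}

\subsubsection{Well-Posed Case}

\begin{proof}[Proof that (i) implies (ii)]
We have $s>d/2$ by L.1. Suppose that, along a subsequence, the error in (ii) exceeds $\delta$ with probability greater than $\delta$. Choose $c>0$ so that, with probability at least $1-\delta/2$, the labelled points are at mutual distance at least $c$ and each of them is either isolated or has $D_{x_i}\ge c\eps^{-2}$. This is possible by local convergence if $\kappa<\infty$, and by the law of large numbers if $\kappa=\infty$.

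By Propositions~\ref{prop:T} and~\ref{prop:regular}, we can then select a regular sequence along which the error exceeds $\delta$, $\max T\to0$, the labelled points stay separated, and \eqref{eq:pole} holds at $x_i$ for $i\in I_n$. Along a further subsequence, $I_n=I\neq\emptyset$ is constant and the $x_i$ converge to distinct points. By Proposition~\ref{prop:G}, the linear system for $b_n$ given by \eqref{eq:EL} and the constraints converges to the invertible system \eqref{eq:spline} at the limit points. So $b_n$ converges, and $u_n$ converges uniformly to the interpolant at the limit points. The functions $u^I$ converge to the same limit, a contradiction.

In the dense case, the same deterministic argument applies to almost every sequence $(x_i)$. It does not use W.2.
\end{proof}

That (ii) implies (iii) is clear, since the $u^I$ are finitely many continuous functions.

\subsubsection{Ill-Posed Case}

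We show that (iii) implies (i). By (iii), for each $\delta>0$ there are events of probability at least $1-\delta$, for large $n$, such that the $u_n$ are asymptotically equicontinuous along any sequence of samples chosen from them. If such a sequence is regular, then $\cC$ becomes dense in $\Omega$. By the Arzel\`a--Ascoli argument, a subsequence of $u_n$ then converges uniformly to a continuous function.

Write $s=j+\sigma$ with $j$ an integer and $0<\sigma\le1$. We will use the bounds
\begin{equation}\label{eq:frac}
|\Delta^\sigma f(y)|\le CD_y^\sigma\|f\|_\infty,\qquad\|\Delta^\sigma f\|_\infty\le C\|\Delta f\|_\infty^\sigma\|f\|_\infty^{1-\sigma}.
\end{equation}
They are clear for $\sigma=1$. For $\sigma<1$ they follow from $\Delta^\sigma=c_\sigma\int_0^\infty\alpha^{\sigma-1}\Delta R_\alpha\,d\alpha$, because $|\Delta R_\alpha f(y)|$ is at most each of $2\|f\|_\infty$, $2D_y\|f\|_\infty/\alpha$ and $\|\Delta f\|_\infty/\alpha$.

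\begin{proposition}\label{prop:upper}
The upper bound is necessary. Statement (iii) implies $n\eps^{2s}\to0$.
\end{proposition}

\begin{proof}
Suppose that $n\eps^{2s}\ge c$ along a subsequence. By exchangeability and (R3), $\P(x_1,x_2\in\cC)\to(\int m)^2>0$. The maximum of $\eps^2D_y$ over the vertices within distance $s\eps$ of a labelled point has bounded expectation. We can therefore select a regular sequence along which this maximum is bounded, $x_1,x_2\in\cC$, and $u_n\to u\in C(\Omega)$ uniformly. The function $u$ takes the values $\ell_1\ne\ell_2$.

For Lipschitz $\phi$ we have $\eps^2\|\Delta\phi\|_\infty\to0$ by \eqref{eq:ui}. So by \eqref{eq:frac}, $\eps^{2\sigma}|\Delta^\sigma u_n|\le C\|u_n-\phi\|_\infty+o(1)$ within distance $s\eps$ of the labelled points. Letting $\phi$ approach $u$, we see that $\eps^{2\sigma}\Delta^\sigma u_n\to0$ there. Applying $(\eps^2\Delta)^j$ gives
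\[
n\eps^{2s}b_{n,i}=\eps^{2s}\Delta^su_n(x_i)\to0 .
\]
Hence $\langle u_n,\Delta^su_n\rangle=\sum_{i\in I_n}b_{n,i}\ell_i\to0$. Put $w_n=Ru_n$. For every $\delta>0$, the spectral theorem gives
\[
E(w_n)+\|u_n-w_n\|_{L^2}^2=\langle u_n,\Delta Ru_n\rangle\le\delta\|u_n\|_{L^2}^2+\delta^{-s}\langle u_n,\Delta^su_n\rangle .
\]
So the left-hand side tends to zero, and Lemma~\ref{lem:interp} gives $\inf_b\|u-b\|_{L^2(S)}\to0$. By \eqref{eq:density}, $u$ is constant, a contradiction.
\end{proof}

We may now assume $n\eps^{2s}\to0$, so that Section~\ref{sec:reg} and Lemma~\ref{lem:green} apply. With the coefficients of \eqref{eq:spline}, define
\[
g^I=\cL^{s-1}u^I=\sum_{i\in I}b_iG^{(1)}(x_i,\cdot).
\]
The next lemma says that a deep trap is compatible with uniform convergence only at a zero of $g^I$.

\begin{lemma}\label{lem:ident}
Identification of uniform limits. Along a regular sequence, let $I_n=I\ne\emptyset$, let the labelled points converge to distinct points $\bar x_i$, and let $u_n\to u\in C(\Omega)$ uniformly. Define $u^I$ and $g^I$ with the points $\bar x_i$. Then $u=u^I$. If moreover $z_n\in\cC$, $z_n\to z\notin\{\bar x_i\}$ and $D_{z_n}\to0$, then $g^I(z)=0$.
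\end{lemma}

\begin{proof}
Fix an integer $\nu>s+1$ and $\phi\in C(\Omega)$. For $0<t\le s$, the function $\lambda^t(1+\lambda)^{-\nu}$ is a uniform limit on $[0,\infty)$ of polynomials in $(1+\lambda)^{-1}$. So Proposition~\ref{prop:resolvent} and (R5) give
\begin{equation}\label{eq:calculus}
\langle u_n,\Delta^tR^\nu\phi\rangle\to\langle u,\cL^t\cR_1^\nu\phi\rangle_{L^2(m)},\qquad R^l\phi(x_i)\to\cR_1^l\phi(\bar x_i)\quad(i\in I,\ l\ge1).
\end{equation}
By \eqref{eq:EL}, $\sum_{i\in I}b_{n,i}R^\nu\phi(x_i)=\langle u_n,\Delta^sR^\nu\phi\rangle$. Take for $\phi$ the eigenfunctions $\psi_l$. The vectors $(\psi_l(\bar x_i))_{i\in I}$ span $\R^I$. Hence the $b_{n,i}$ converge, and their limits satisfy $\sum_{i\in I}b_i\psi_l(\bar x_i)=\lambda_l^s\langle u,\psi_l\rangle_{L^2(m)}$ for all $l$. Together with $u(\bar x_i)=\ell_i$, this is \eqref{eq:spline}. Thus $u=u^I$.

Since $s>1$, we can define $g_n=\Delta^{s-1}u_n$. Then $\Delta g_n=\pi_n$, and iterating $g_n=R\pi_n+Rg_n$ gives
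\begin{equation}\label{eq:gn}
g_n=\sum_{l=1}^\nu R^l\pi_n+\Delta^{s-1}R^\nu u_n .
\end{equation}
The last term is $\Delta^\sigma f_n$ with $f_n=(1-R)^{j-1}R^{\nu-j+1}u_n$. Both $f_n$ and $\Delta f_n$ are uniformly bounded. By \eqref{eq:frac}, this term is uniformly bounded and tends to zero at $z_n$.

Next, $R_{1/2}=\sum_{l\ge1}2^{1-l}R^l$, so Lemma~\ref{lem:green} shows that each $R^l\pi_n$ is bounded near $z$. Hence
\[
R^{l-1}\pi_n(z_n)-R^l\pi_n(z_n)=\Delta R^l\pi_n(z_n)=O(D_{z_n}).
\]
As $\pi_n(z_n)=0$, we conclude that $g_n(z_n)\to0$.

On the other hand, $g_n\to g^I$ weakly by \eqref{eq:calculus} and \eqref{eq:gn}. Near $z$ the function $g_n$ is bounded and harmonic, so $g_n=g_n^\circ$ there. Lemma~\ref{lem:upgrade} gives $g_n(z_n)\to g^I(z)$.
\end{proof}

By Proposition~\ref{prop:upper}, the first part of Lemma~\ref{lem:ident} and the selection argument used in the well-posed case, (iii) implies (ii). The following proposition therefore completes the proof of Theorem~\ref{thm:main}.

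\begin{proposition}\label{prop:lower}
The lower bound is necessary. If (ii) holds and $n\eps^{2s}\to0$, then $\Theta_n\to0$.
\end{proposition}

\begin{proof}
Suppose that $\Theta_n\ge c$ along a subsequence. Then $\beta>0$ and $k=O(\log n)$. Passing to a further subsequence, the probability measures proportional to $e^{-\omega_dk\rho}dx$ converge weakly. Fix a point $z_*$ in the support of the limit.

\emph{Step 1: positions of the labels.} We find an open ball $B\ni z_*$ and a non-empty open set $O\subset\Omega^N$ with the following property. For each configuration in $\bar O$, the points are distinct, lie outside $\bar B$, and $g^I$ has no zero in $\bar B$ for any $I\supset\{1,2\}$.

Put $x_1=z_*$ and fix distinct $x_3,\dots,x_N\ne z_*$. As $x_2\to z_*$ we have $u^{I\setminus\{1\}}(z_*)\to\ell_2\ne\ell_1$. If the coefficient $b_1$ of $u^I$ vanished, we would have $u^I=u^{I\setminus\{1\}}$. So we can fix $x_2\ne z_*$ such that $b_1\ne0$ for all these $I$. Now move $x_1$ slightly away from $z_*$. The coefficients change little, while $G^{(1)}(x_1,z_*)$ is arbitrarily large. Thus $g^I(z_*)\ne0$, and continuity provides $B$ and $O$.

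\emph{Step 2: traps occur.} Fix $t>0$ and let $\delta=(tk\eps^2)^{1/\beta}$. Let $Y$ count the pairs $i,i'>N$ such that $x_i\in B$, $x_{i'}$ is the only neighbour of $x_i$, and $|x_i-x_{i'}|>(1-\delta)\eps$. For such a pair, $D_{x_i}\le Ct$ by W.2. By the choice of $z_*$,
\[
\E Y\asymp nk\delta\int_Be^{-\omega_dk\rho}\ge ct^{1/\beta}\Theta_n .
\]
Two pairs whose first points are at least $2\eps$ apart involve disjoint empty balls, and contribute at most $C(\E Y)^2$ to $\E Y^2$. Given one pair, the expected number of pairs closer to it than this is at most $2+Ck^2\delta\le C$. Hence $\E Y^2\le C\E Y+C(\E Y)^2$.

Let $Y'\le Y$ count the pairs for which, in addition, $(x_1,\dots,x_N)\in O$ and $x_1,x_2,x_{i'}\in\cC$. We claim that $\E Y'\ge c\,\E Y$. Condition on the labelled points, lying in $O$, on $x_i$ and $x_{i'}$, and on the absence of further points in $B(x_i,\eps)$. The other points are independent, with law $\mu$ conditioned to avoid this ball. The conditioning affects a bounded number of the sets $9Q$, so \eqref{eq:peierls} still decays exponentially in $j$, and $\mathcal W_n$ still has probability tending to one. By Lemma~\ref{lem:structure}, outside an event of probability $Ce^{-cr}+o(1)$, each of $x_1,x_2,x_{i'}$ belongs to $\cC$ as soon as its component has diameter at least $r\eps$.

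If $\kappa=\infty$, all three components have this property with probability tending to one. If $\kappa<\infty$, the three events are asymptotically independent by local convergence. In the limit, each has at least the probability that a given point of the unit sphere is connected to infinity in $\cP_{\kappa\min\rho}\setminus B(0,1)$. This probability does not depend on $r$. It is positive, because deleting finitely many points leaves an unbounded component, which can be joined to the given point by inserting finitely many points outside the ball. Taking $r$ large proves the claim. Consequently,
\[
\liminf_n\P(Y'>0)\ge\liminf_n\frac{(\E Y')^2}{\E Y^2}>0 .
\]

\emph{Step 3: conclusion.} For each $t>0$, the event $\{Y'>0\}$ meets, for large $n$, any sequence of events whose probability tends to one. Let $t\to0$ slowly. By (ii) and Proposition~\ref{prop:regular}, we can select a regular sequence along which the error in (ii) tends to zero, $(x_1,\dots,x_N)\in O$, $\{1,2\}\subset I_n$, and some $z_n\in\cC\cap B$ has $D_{z_n}\to0$. Along a subsequence, Lemma~\ref{lem:ident} gives a configuration in $\bar O$ for which some $g^I$ with $I\supset\{1,2\}$ vanishes in $\bar B$. This contradicts Step 1.
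\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AD} S.~Armstrong and P.~Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.} 71, 2018.
\bibitem{AV1} S.~Armstrong and R.~Venkatraman. Quantitative homogenization and large-scale regularity of Poisson point clouds. arXiv:2309.12900.
\bibitem{AV2} S.~Armstrong and R.~Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149.
\bibitem{Aronson} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73, 1967.
\bibitem{BKM} O.~Boukhadra, T.~Kumagai and P.~Mathieu. Harnack inequalities and local central limit theorem for the polynomial lower tail random conductance model. \emph{J. Math. Soc. Japan} 67, 2015.
\bibitem{BC} A.~Braides and M.~Caroccia. Asymptotic behavior of the Dirichlet energy on Poisson point clouds. arXiv:2203.16877.
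\bibitem{DM} G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.} 368, 1986.
\bibitem{Dor} J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95, 1985.
\bibitem{DSST} M.~M. Dunlop, D.~Slep\v cev, A.~M. Stuart and M.~Thorpe. Large data and zero noise limits of graph-based semi-supervised learning algorithms. \emph{Appl. Comput. Harmon. Anal.} 49, 2020.
\bibitem{Fag} A.~Faggionato. Stochastic homogenization of random walks on point processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023.
\bibitem{Flegel} F.~Flegel. Localization of the principal Dirichlet eigenvector in the heavy-tailed random conductance model. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{FHS} F.~Flegel, M.~Heida and M.~Slowik. Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.
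\bibitem{GTS} N.~Garc\'ia Trillos and D.~Slep\v cev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220, 2016.
\bibitem{MvG} S.~Mercer and Y.~van Gennip. Uniform Sobolev inequalities on geometric graphs. arXiv:2607.16948.
\bibitem{P91} M.~D. Penrose. On a continuum percolation model. \emph{Adv. Appl. Probab.} 23, 1991.
\bibitem{Pbook} M.~D. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{PP} M.~D. Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. Appl. Probab.} 28, 1996.
\bibitem{SC} L.~Saloff-Coste. Uniformly elliptic operators on Riemannian manifolds. \emph{J. Differential Geom.} 36, 1992.
\bibitem{ST} D.~Slep\v cev and M.~Thorpe. Analysis of $p$-Laplacian regularization in semisupervised learning. \emph{SIAM J. Math. Anal.} 51, 2019.
\bibitem{Stam} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15, 1965.
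\bibitem{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 2013.
\bibitem{WBT1} A.~Weihs, A.~L. Bertozzi and M.~Thorpe. Analysis of semi-supervised learning on hypergraphs. arXiv:2510.25354.
\bibitem{WBT2} A.~Weihs, A.~L. Bertozzi and M.~Thorpe. Higher-order regularization learning on hypergraphs. arXiv:2510.26533.
\bibitem{WT} A.~Weihs and M.~Thorpe. Consistency of fractional graph-Laplacian regularization in semisupervised learning with finite labels. \emph{SIAM J. Math. Anal.} 56(4):4253--4295, 2024. arXiv:2303.07818.
\bibitem{ZB} X.~Zhou and M.~Belkin. Semi-supervised learning by higher order regularization. In \emph{Proceedings of AISTATS}, 2011.
\end{thebibliography}

\end{document}
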